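\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\begin{document}
\title{\textbf{QCD recoil and the background to $H\rightarrow WW$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
The continuum $WW$ background to $H\rightarrow WW$ is usually extrapolated from a control region with a calculated $m_{\ell\ell}$ spectrum, and the best calculations leave an error of order $\alpha_s^3$. We show that its dominant, quark-initiated part can be extracted inside the signal region to any prescribed order in $\alpha_s$. The estimate is a linear combination of event counts below several $p_T^{WW}$ thresholds, with coefficients fixed by the measured $Z$ spectrum and the ratio $C_A/C_F=9/4$. It needs no matrix element, PDF or parton shower. A second estimate, based on soft central jets, is exact at leading power if the usual jet-veto factorization is assumed. These results concern formal accuracy, and we do not establish a smaller total error at the LHC.
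\end{abstract}

In the 0-jet bin of the $H\rightarrow WW\rightarrow e\nu\mu\nu$ analysis, the signal lies on a much larger continuum $WW$ background. The traditional estimate of this background is the $WW$ yield in a control region at large $m_{\ell\ell}$ times a calculated ratio $\alpha_0$ \cite{diff}. Holdom \cite{holdom} studied the closely related ratio $\alpha_0'$ of the yields in $10<m_{\ell\ell}<50$ GeV and $80<m_{\ell\ell}<290$ GeV. Different ways of merging NLO matrix elements with parton showers gave values from 0.545 to 0.625. This spread is as large as the Higgs signal, which was about 14\% of the $WW$ background.

The calculations have since improved greatly. $WW$ production is known at NNLO \cite{nnlo} and has been matched to parton showers at that order \cite{nnlops}. The logarithms from a cut on $p_T^{WW}$ have been resummed at N$^3$LL \cite{n3ll}, and those from a jet veto at partial N$^3$LL \cite{veto}. All of these leave an error of at least order $\alpha_s^3$ in $\alpha_0'$, since the omitted three-loop amplitude depends on the lepton momenta and need not cancel in the ratio. Normalizing to Drell-Yan data \cite{dy} reduces the dependence on radiation and PDFs but does not remove this error. We know of no N$^3$LO calculation.

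We shall go beyond this accuracy by counting the background through the colour charge of its initial state. It is well known that radiation distinguishes $q\bar q$ from $gg$ initial states, in $H\rightarrow WW$ as elsewhere \cite{moult}. The work closest to ours is that of Ebert et al.~\cite{ebert}, who separate the two by fitting calculated 0-jet and $\geq1$-jet rates. The accuracy of such a fit is limited by that of the calculated rates. Our new point is that the dependence on the rates can be cancelled to any order without calculating them. The cancellation is a form of Richardson extrapolation. Related ideas are the separation of quark and gluon jets using data \cite{topics} and the treatment of unknown perturbative coefficients as nuisance parameters \cite{tnp}.

The selection may be any fixed set of cuts on the leptons and the missing energy that keeps the four-lepton mass $M$ away from zero. An example is the selection of \cite{holdom}:
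\begin{itemize}
\item an $e^\pm\mu^\mp$ pair with $p_T$ above 25 and 15 GeV, $|\eta|<2.5$ and $\Delta R>0.3$
\item $p_T^{\ell\ell}>30$ GeV and projected missing energy above 25 GeV
\item a range of $m_{\ell\ell}$
\end{itemize}
The 0-jet bin is defined there in two nearly equivalent ways, by $q_T\equiv p_T^{WW}<p_0$ or by a veto on jets above $p_0$, with $p_0=25$ GeV. Our main result uses the first definition, and we come to the second afterwards. We work at particle level and at lowest order in the electroweak couplings. We assume that other backgrounds, including photon-initiated production, have been subtracted. The $W$'s need not be on shell, and all non-resonant diagrams are included.

Let $N(p)$ be the expected number of selected events with $q_T<p$. Up to power corrections $N=N_q+N_g$, according to whether the hard process is initiated by $q\bar q$ or by $gg$. The first term includes the channels in which the annihilating quark comes from a gluon. The second contains the signal, the small $gg\rightarrow WW$ continuum and their interference. The background described by the showered generators of \cite{holdom} is $B=N_q(p_0)$. Let $Z(p)$ be the number of Drell-Yan pairs in a mass window around the $Z$ with $q_T<p$.

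The estimate is built as follows. Choose an integer $d\geq0$ and thresholds $p_0>p_1>\dots>p_{3d+2}$, and put
\[
\ell_j=\ln\frac{p_0}{p_j},\qquad u(p)=\frac{Z(p)}{Z(p_0)},\qquad u_j=u(p_j).
\]
Let $w_j$ be the solution with the smallest $\sum_j w_j^2$ of the linear equations
\begin{equation}
\sum_j w_j\,u_j\,\ell_j^k=\delta_{k0},\qquad
\sum_j w_j\,u_j^{9/4}\,\ell_j^k=0,\qquad k=0,\dots,d,
\label{weights}
\end{equation}
where $\ell_0^0=1$. Then define
\begin{equation}
\hat B=\sum_j w_j\,N(p_j).
\label{est}
\end{equation}

To state its accuracy we write $a=\alpha_s(m_Z)/\pi$ and $L=\ln(m_Z/p)$. We use the double-logarithmic counting $aL^2\sim1$, which is also used to assess matched showers \cite{nndl}. It describes a cut that removes a finite fraction of the events, as the 0-jet cut does. Thus we let $a\rightarrow0$ with the numbers $\xi_j=\sqrt a\,\ln(m_Z/p_j)$ fixed, positive and distinct. The masses, the collider energy, the lepton cuts and the PDFs at the scale $m_Z$ are also fixed. As usual, orders in $a$ refer to the expansion of the perturbative series in this limit. Powers of $p/m_Z=e^{-\xi/\sqrt a}$ vanish faster than any power of $a$. So do powers of $\Lambda_{\rm QCD}/p$, since $\ln(m_Z/\Lambda_{\rm QCD})\sim1/a$. In this counting the error of an NNLO+N$^3$LL prediction is of order $a^3$.

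\medskip
\emph{Our main result is that for every $d$ the weights exist for small $a$ and stay bounded as $a\rightarrow0$, and that}
\begin{equation}
\hat B=B+O\big(a^{(d+1)/2}\big)\,N(p_0).
\label{main}
\end{equation}
\emph{When observed counts are used for $N(p_j)$, the variance of $\hat B$ is at most $N(p_0)$ times a constant that depends only on $d$ and the $\xi_j$.}
\medskip

In particular $d=2n+1$ gives N$^n$LO accuracy, for any $n$.

The one result that we take from the literature is transverse momentum factorization for a colourless final state \cite{css,catani}. For $c=q,g$ it states that
\begin{align}
N_c(p)&=\int_0^\infty db\;p\,J_1(bp)\,W_c(b),\label{bessel}\\
W_c(b)&=\int d\Phi\;G_c(\Phi,\mu_b)\,
\exp\left\{-\int_{\mu_b^2}^{M^2}\frac{d\mu^2}{\mu^2}
\left[A_c\ln\frac{M^2}{\mu^2}+\gamma_c\right]\right\},\label{css}
\end{align}
up to power corrections, where $\mu_b=b_0/b$ and $b_0=2e^{-\gamma_E}$. Here $\Phi$ runs over the Born configurations that pass the selection. The effect of recoil on the lepton cuts is one of the power corrections \cite{fid}. The function $G_c$ is a sum over flavours and helicities of a $b$-independent hard function times two collinear factors. Each collinear factor is a convolution of PDFs at the scale $\mu_b$ with a power series in $\alpha_s(\mu_b)$. The coefficients $A_c$ and $\gamma_c$ are power series in $\alpha_s(\mu)$ with no constant term, and
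\[
A_c=C_c\,\frac{\alpha_s(\mu)}{\pi}+O(\alpha_s^2),\qquad C_q=C_F=\frac43,\qquad C_g=C_A=3.
\]
The same formula with $c=q$ and a different hard function gives $Z(p)$. Because $q_T$ is inclusive over the hadronic final state, Glauber exchanges between spectators cancel at leading power \cite{css}.

We first isolate the part of (\ref{css}) that depends on the process. Call a series $\sum_{n\geq0}a^nP_n$ single-logarithmic if each $P_n$ is a polynomial of degree at most $n$ in the relevant logarithm, and denote the set of such series by $\cal S$. This set is closed under sums, products, exponentiation and integration over $\Phi$. It also contains every real power of a member with positive constant term. Differentiation with respect to the logarithm maps $\cal S$ into $a\cal S$, and integration maps $a\cal S$ into $\cal S$.

Put $t=\ln(m_Z/\mu)$ and $\lambda=\ln(m_Z/\mu_b)$. The coupling $a(t)=\alpha_s(\mu)/\pi$ obeys $da(t)/dt=\beta a(t)^2+O(a(t)^3)$, with $\beta=(33-2n_f)/6$. When this equation and the DGLAP equation are solved by iteration, each integration over $t$ comes with at least one more power of $a$. Hence $a(t)\in a\cal S$, the PDFs lie in $\cal S$, and $G_c\in\cal S$ as a function of $\lambda$. (For gluons we leave aside the overall factor $a^2$ in the Born rate.) Integrating the equation for $1/a(t)$ gives $a/a(t)-(1-\beta at)\in a\cal S$, and so
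\[
a(t)-\frac{a}{1-\beta at}\in a^2{\cal S}.
\]
With $m=\ln(M/m_Z)$, the integral in the exponent of (\ref{css}) is
\[
\int_{-m}^{\lambda}dt\,\big[4(t+m)A_c+2\gamma_c\big].
\]
Its integrand differs from $4C_c\,at/(1-\beta at)$ by a member of $a\cal S$. The integral therefore differs by a member of $\cal S$ from $C_cR(\lambda)$, where
\[
R(\lambda)=\int_0^\lambda\frac{4at\,dt}{1-\beta at}=2a\lambda^2+O(a^2\lambda^3).
\]
Since $R$ does not depend on $\Phi$, we conclude that $W_c=e^{-C_cR(\lambda)}f_c(\lambda)$ with $f_c\in\cal S$.

This form survives the transform (\ref{bessel}). With $y=bp$ we have $\lambda=L+\ln(y/b_0)$. The moments $\nu_k=\int_0^\infty dy\,J_1(y)\ln^k(y/b_0)$ are finite, and $\nu_0=1$. At each order in $a$ the function $W_c$ is a polynomial in $\lambda$, so Taylor expansion about $\lambda=L$ gives
\begin{equation}
N_c(p)=e^{-C_cR(L)}\sum_{k\geq0}\frac{\nu_k}{k!}
\left(\frac{d}{dL}-C_cR'(L)\right)^{k}f_c(L).
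\label{form}
\end{equation}
Only $k\leq2n$ contributes at order $a^n$. Also $R'=4aL/(1-\beta aL)$ lies in $\cal S$. The sum in (\ref{form}) thus lies in $\cal S$, and its constant term is the Born rate.

The same function $R$ appears for $Z$ production. It therefore cancels in both of the ratios
\[
F_q(\ell)=\frac{N_q(p)}{u(p)},\qquad
F_g(\ell)=\frac{N_g(p)}{u(p)^{9/4}},\qquad \ell=\ln\frac{p_0}{p}.
\]
Each ratio is a $p$-independent factor times a series in $\cal S$ with constant term 1. A term $a^nL^i$ of that series equals $a^{n-i/2}\xi^i$ with $i\leq n$. Members of $\cal S$ are thus $O(1)$ for $\xi_0\leq\xi\leq\xi_{3d+2}$, and the $p$-independent factor is $N_c(p_0)[1+O(\sqrt a)]$. Since each derivative maps $\cal S$ into $a\cal S$,
\begin{equation}
\frac{d^kF_c}{d\ell^k}=O(a^k)\,N_c(p_0)
\label{slow}
\end{equation}
throughout this range. This is the reason the method works. The colour charge changes the spectrum over a range $\ell\sim1/\sqrt a$, while everything that depends on the process changes it only over a range $\ell\sim1/a$.

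Next we show that the weights exist and are bounded. Put $x_j=\sqrt a\,\ell_j=\xi_j-\xi_0$. Replacing $\ell_j^k$ by $x_j^k$ in (\ref{weights}) does not change the solutions, since the right-hand sides vanish for $k>0$. By (\ref{form}) the resulting matrix has a limit as $a\rightarrow0$, in which $u_j=\exp[-2C_F(x_j^2+2\xi_0x_j)]$. Suppose its $2d+2$ rows obeyed a linear relation. Then there would be polynomials $P$ and $Q$ of degree at most $d$ such that
\[
P(x)+Q(x)\,e^{-\varphi(x)},\qquad \varphi(x)=\tfrac52\,C_F\,(x^2+2\xi_0x),
\]
vanishes at all $3d+3$ points $x_j$. By Rolle's theorem its $(d+1)$th derivative would have at least $2d+2$ zeros. This derivative is $e^{-\varphi}(d/dx-\varphi')^{d+1}Q$. If $Q\neq0$, each application of $d/dx-\varphi'$ raises the degree by exactly one, and we obtain a nonzero polynomial of degree at most $2d+1$. Hence $Q=0$, and then $P=0$. The limiting matrix $X$ thus has full rank. The smallest solution of $Xw=e$ is $X^T(XX^T)^{-1}e$, which is continuous near such a matrix. The weights therefore exist for small $a$ and have finite limits.

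We can now complete the derivation. Write $F_c$ as its Taylor polynomial of degree $d$ about $\ell=0$ plus a remainder $\rho_c$, and insert $N(p_j)=u_jF_q(\ell_j)+u_j^{9/4}F_g(\ell_j)$ in (\ref{est}). By (\ref{weights}) the two polynomials together contribute exactly $F_q(0)=B$. This leaves
\begin{equation}
\hat B-B=\sum_jw_j\left[u_j\,\rho_q(\ell_j)+u_j^{9/4}\rho_g(\ell_j)\right].
\label{bias}
\end{equation}
From (\ref{slow}) and $\ell_j=x_j/\sqrt a$,
\[
|\rho_c(\ell_j)|\leq\frac{\ell_j^{d+1}}{(d+1)!}\,\max\big|F_c^{(d+1)}\big|
=O\big(a^{(d+1)/2}\big)\,N_c(p_0),
\]
which gives (\ref{main}). Finally, (\ref{est}) is a sum over events with the weight $\sum_jw_j\,\theta(p_j-q_T)$. For Poisson statistics its variance is at most $(\sum_j|w_j|)^2N(p_0)$. We have neglected the statistical error of the much larger $Z$ sample.

No value of the hard function was used. The result therefore still holds if each Born configuration is multiplied by an arbitrary fixed positive bounded function of $\Phi$. This covers any distortion of the Born-level $m_{\ell\ell}$ spectrum, even one as large as the spread in \cite{holdom}. It also covers any efficiency that depends only on the lepton momenta. Applying (\ref{est}) in each bin of $m_{\ell\ell}$, with the same weights, measures the quark-initiated spectrum and its ratio $\alpha_0'$ to the accuracy (\ref{main}).

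The method does not separate the Higgs from the $gg\rightarrow WW$ continuum, which must still be calculated. This contribution starts at relative order $a^2$. An NLO calculation \cite{gg} supplemented by NNLL resummation thus leaves an error of order $a^4$ relative to $B$. For $d\geq7$ the error on the complete $WW$ background is then of order $a^4$, one order beyond existing predictions.

The number $3d+3$ guarantees that any choice of thresholds works, but fewer are often enough. Two examples show the statistical cost. We write $N_j=N(p_j)$ and quote the error on the gluon yield $N_0-\hat B$ for a sample dominated by quarks. For $d=0$ two thresholds suffice, and
\begin{equation}
N_0-\hat B=\frac{N_0-N_1/u_1}{1-u_1^{5/4}}.
\label{two}
\end{equation}
For $u_1=1/2$ the events have weights $\pm1$ in the numerator and the denominator is 0.58. The error is $1.7\sqrt{N_0}$. With three thresholds in geometric progression we can also cancel the linear term in $F_q$,
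\begin{equation}
N_0-\hat B=\frac{N_0-2N_1/u_1+N_2/u_2}{1-2u_1^{5/4}+u_2^{5/4}}.
\label{three}
\end{equation}
The bias is now $O(a)N_q+O(\sqrt a)N_g$, provided the denominator has a nonzero limit. For $u_1=1/2$ and $u_2=1/10$ the numerator has weights $1,-3,7$ with probabilities $0.5,0.4,0.1$, and the denominator is 0.215. The error is $14\sqrt{N_0}$. The cost is bounded as $a\rightarrow0$, but it can evidently rise quickly with the order.

Existing calculations allow a smaller $d$. Suppose that $u$ and $u^{9/4}$ in (\ref{weights}) are replaced by calculated quark and gluon spectra, normalized to 1 at $p_0$. Suppose also that the ratio of the true to the calculated spectrum is a constant times a member of $1+a^{r_c}\cal S$. Then (\ref{slow}) gains a factor $a^{r_c}$ for $k\geq1$, and the limiting weights are unchanged. The bias becomes
\begin{equation}
\hat B-B=\sum_{c=q,g}O\big(a^{r_c+(d+1)/2}\big)\,N_c(p_0).
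\label{improved}
\end{equation}
NNLO+N$^3$LL has $r=3$ and NLL has $r=1$. Since $N_g/N_q=O(a^2)$, the choice $r_q=3$, $r_g=1$ gives an error $O(a^{7/2})$ with two thresholds, in a fit of the type used in \cite{ebert}. It gives $O(a^4)$ for $d=1$. This version does require PDFs, and a signal hypothesis for the gluon spectrum.

We return to the other definition of the 0-jet bin, the jet veto. Here the radiation below the veto allows a complete cancellation at leading power, though under a stronger assumption. Let $h(\eta)$ be a function supported at central rapidities with $\int h\,d\eta=1$. Choose a perturbative scale $k_0<p_0$, and assign to each event the number
\[
T=-\,{\bf q}_T\cdot{\bf K},\qquad
{\bf K}=\sum_{{\rm jets},\;k_T>k_0}h(\eta)\,\frac{{\bf k}_T}{k_T^2}.
\]
A single jet recoiling against the $WW$ system gives $T=h(\eta)$. A jet whose azimuth is random relative to ${\bf q}_T$ and the leptons gives zero on average. Jets from an independent second scattering therefore drop out of the mean, apart from their overlaps with other jets.

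We assume the factorization on which the jet-veto resummations are based \cite{bnr}. At leading power in $p_0/M$, and with Glauber exchange neglected, the radiation divides into two collinear sectors and a soft sector that are not clustered with each other. The vetoed cross section is
\begin{equation}
\frac{d\sigma}{d\Phi}=\sum_{ij}H_{ij}(\Phi)\,{\cal B}_i(x_1)\,{\cal B}_j(x_2)\,S_c[1].
\label{jv}
\end{equation}
The $\cal B$'s are beam functions, and $c$ labels the colour representation of the partons $i,j$. The soft function $S_c[O]$ is the squared matrix element of two Wilson lines along the beams, summed with the weight $O$ over the soft states that pass the veto.

Now insert $T$ into this sum over states. Collinear particles lie outside the support of $h$, so $\bf K$ depends only on the soft state. By momentum conservation $-{\bf q}_T={\bf k}_1+{\bf k}_2+{\bf k}_s$, the sum of the transverse momenta of the three sectors. An unpolarized beam function weighted with ${\bf k}_1$ or ${\bf k}_2$ is odd under a rotation by $\pi$ about the beam, and so it vanishes. The weighted cross section is therefore (\ref{jv}) with $S_c[1]$ replaced by $S_c[{\bf k}_s\cdot{\bf K}]$. In each channel the hard and beam functions cancel from the mean of $T$ at fixed $\Phi$, which is
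\[
\tau_c=\frac{S_c[{\bf k}_s\cdot{\bf K}]}{S_c[1]}.
\]
Being a ratio of two physical cross sections, this is independent of the regulators. It makes no reference to $\Phi$, the PDFs or the quark flavour. By charge conjugation it is the same for $q\bar q$ and $\bar qq$. For any lepton selection the expected sum over events is thus $\sum T=\tau_qN_q+\tau_gN_g$, and
\begin{equation}
B=N-\frac{\sum T-\tau_qN}{\tau_g-\tau_q}
\label{central}
\end{equation}
to all orders within (\ref{jv}). The constant $\tau_q$ can be measured in $Z$ events. The constant $\tau_g$ can be calculated, or measured in $gg\rightarrow H\rightarrow4\ell$, and an error in it affects $B$ only in proportion to $N_g$.

At lowest order the emission density is $(2C_c\alpha_s/\pi)\,d\eta\,dk_T/k_T$. This gives $\tau_c=(2C_c\alpha_s/\pi)\ln(p_0/k_0)$ and ${\rm Var}\,T=\tau_c\int h^2d\eta$. The statistical error on the gluon yield is then
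\[
\frac45\left(\frac{N}{\tau_q}\int h^2\,d\eta\right)^{1/2}.
\]
For $k_0=10$ GeV, $\alpha_s=0.16$ and constant $h$ on $|\eta|<2.5$, we have $\tau_q=0.124$ and an error of $1.0\sqrt N$. Further emissions, second scatterings and detector resolution will add to this.

\begin{table}[t]
\centering
\begin{tabular}{l|l|l}
Method & Input & Formal error\\\hline\hline
NLO+shower \cite{holdom} & one loop, PDFs & $\alpha_s^2$ at best\\\hline
NNLO+shower \cite{nnlops} & two loops, PDFs & $\alpha_s^3$ at best\\\hline
NNLO+N$^3$LL \cite{n3ll} & two loops, PDFs & $\alpha_s^3$\\\hline\hline
Eq.~(\ref{est}) & $9/4$, $Z$ data & $\alpha_s^{(d+1)/2}$ for any $d$\\\hline
Eq.~(\ref{central}) & $\tau_q$, $\tau_g$ & corrections to (\ref{jv}) only
\end{tabular}
\caption{Estimates of the quark-initiated background in the 0-jet signal region, with $\alpha_sL^2$ counted as order one.}
\end{table}

Table 1 compares the estimates, and we should be clear about what it does not show. Eq.~(\ref{main}) is an asymptotic statement. At the physical coupling there is little room for well separated perturbative thresholds below 25 GeV, and the $q_T$ spectrum would have to be corrected for the missing energy resolution. Large values of $d$ are thus unlikely to be usable at the LHC.

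Eq.~(\ref{central}) is less costly, but it inherits the limitations of (\ref{jv}). Its power corrections involve $p_0e^{|\eta-Y|}/M$, where $Y$ is the $WW$ rapidity. This is not small at the edge of a wide rapidity window, where they would have to be calculated. In addition, Glauber exchange can spoil factorization for observables defined on the hadrons from order $\alpha_s^4$ onwards \cite{glauber}, and related violations of coherence are under active study \cite{cvl}. Since $\tau_c$ is of order $\alpha_s$, such terms could enter (\ref{central}) at relative order $\alpha_s^3$. They do not affect (\ref{main}). We have performed no simulation, and whether either method lowers the total experimental error remains open.

To summarize, a calculated $m_{\ell\ell}$ spectrum is not needed in order to determine the quark-initiated $WW$ background to high formal accuracy. Once the universal leading logarithms are divided out with $Z$ data, the dependence of the recoil spectrum on the hard process varies slowly with $\ln q_T$. A finite set of counts with bounded weights cancels it to any prescribed order in $\alpha_s$, whereas direct calculations at present stop at NNLO. The derivation uses nothing about the final state except that it is colourless, so it applies to other gluon-fusion signals with a $q\bar q$ background.

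\end{document}
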